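# Delay and indexability in Bayesian bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a Bayesian bandit arm whose responses arrive late has a Whittle index. With a constant delay, every arm is indexable if and only if the delay is at most one period or the discount factor is at most $1/2$. With independent, identically distributed delays, which may cross, every arm is indexable at every discount factor if and only if the delay never exceeds one period. Indexability fails even for Bernoulli responses with a uniform prior, contrary to a theorem announced by Caro and Yoo (2010). It also fails in Eick's (1988) model of survival trials, at every discount factor of at least $0.95$.

## 1 Introduction

Many experiments report back late. A physician must treat the next patient before learning how the last one fared, and a retailer must reorder before earlier orders have sold.

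Without delay, discounted experimentation is solved by an index (Gittins and Jones, 1974). Each option, or *arm*, is scored by the payoff of a safe alternative that would make the decision-maker indifferent about trying it. With delay, beliefs about an arm keep changing while it rests, and the natural replacement is the index of Whittle (1988). That index exists only if the arm is *indexable*: improving the safe alternative must never turn a decision to rest the arm into a decision to pull it.

Eick (1988a,b) established the existence of an index in a model of survival trials for discount factors below $1/2$, leaving larger ones open. Caro and Yoo (2010) announced indexability under general discounting, for independent delays that do not cross. This left open the case of delays that do cross, as independent random delays typically do.

In this paper, we determine which delays preserve indexability. It turns out that even a constant delay can destroy it. Consider a Bernoulli arm with a uniform prior, whose responses take 53 periods to arrive. It was pulled in each of the last three periods, nothing has come back, and 103 undiscounted periods remain. Three responses will leave the posterior mean at $1/5$, $2/5$, $3/5$ or $4/5$.

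If the safe alternative pays $2/3$, a fourth response is worthless, because it cannot move the posterior mean strictly across $2/3$. Larger samples also fail to cover their cost, so resting is strictly optimal. If the safe alternative pays $4/5$, a fourth response is useful, because four successes lift the mean to $5/6$. This is worth $1/150$ per period for 50 periods, which exceeds the cost $3/10$ of the pull. Pulling is now strictly optimal, although the alternative has improved.

Our main result shows how general this failure is. For constant delays, it identifies exactly the pairs of delay and discount factor at which all arms are indexable. For random delays, it identifies exactly the distributions under which all arms are indexable at all discount factors.

The main tool is a construction that splits an arm's payoff into two terms: one that we can prescribe, and one that records the value of receiving information sooner. The second term can be made almost independent of the policy. This lets us design counterexamples without regard to the martingale property of beliefs.

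We then show that indexability also fails in two standard models, namely Bernoulli trials and Eick's survival trials.

### 1.1 Related literature

The closest work is that of Eick (1988a,b) and Caro and Yoo (2010). Caro and Yoo's abstract states that, with independent non-crossing delays, each state has a unique subsidy equating the two actions, for finite or infinite horizons and arbitrary delay lengths. Their paper is cited as an indexability result in the survey of Niño-Mora (2023). Constant delays never cross, so Theorem 1(a) and Proposition 2 contradict that statement. We give direct counterexamples and do not attempt to locate the error in their argument.

The sufficiency of a discount factor of at most $1/2$ is standard, and for delayed responses it goes back to Eick. Our contribution there is that the bound is sharp. Relating indexability to the extra discounted work caused by an initial pull is the approach of Niño-Mora (2001).

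Our construction uses the secret-sharing scheme of Shamir (1979). The Bernoulli example reduces to choosing a sample size, as in Raiffa and Schlaifer (1961). It exploits the known irregularity of the value of one more observation (Radner and Stiglitz, 1984; Frazier and Powell, 2010).

Other work on delayed responses computes optimal designs (Hardwick, Oehmke and Stout, 2006) or gives approximation algorithms (Guha, Munagala and Pál, 2010).

### 1.2 Roadmap

Section 2 sets out the model and two sufficient conditions for indexability. Section 3 shows that these conditions cannot be weakened. Sections 4 and 5 treat Bernoulli trials and survival trials. The proofs are collected in the appendices.

## 2 Model

Time is $t=0,1,2,\dots$, and the discount factor is $\beta\in(0,1)$. An *arm* has an unknown parameter $\theta$ with a known prior. Each pull generates a *response* in a finite set, and the responses are i.i.d. given $\theta$. The reward is a function of the response, with conditional mean $\mu(\theta)$.

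The response to a pull at date $t$ is seen just before the decision at date $t+L$, where $L\in\{1,2,\dots\}$ is that pull's *lag*. Thus $L=1$ means no delay, and $L=2$ means a delay of one period. Lags are i.i.d. with a known law, and are independent of $\theta$ and of the responses. We may therefore take the responses, numbered in order of arrival, to be an i.i.d. sequence given $\theta$.

A *state* $\xi$ consists of a belief about $\theta$ and a *pipeline*. The pipeline is the finite set of ages $a\ge1$ of the outstanding pulls, each satisfying $\mathbb P(L>a)>0$.

A policy chooses $x_t=1$ (pull) or $x_t=0$ (rest) on the basis of what has been observed, possibly at random. Resting earns a *subsidy* $\lambda$. Up to a term that does not depend on the policy, the payoff is
$$
\mathbb E\sum_{t\ge0}\beta^t x_t\,\bigl(\mu(\theta)-\lambda\bigr).
$$
The *advantage* $\Delta(\xi,\lambda)$ is the supremum of this payoff over policies with $x_0=1$, minus its supremum over policies with $x_0=0$.

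**Definition 1.** An arm is *indexable* if, in every state $\xi$, the inequality $\Delta(\xi,\lambda)\le0$ implies $\Delta(\xi,\lambda')\le0$ for all $\lambda'>\lambda$. It has a *reversal* if $\Delta(\xi,\lambda)<0<\Delta(\xi,\lambda')$ for some $\xi$ and some $\lambda<\lambda'$.

The advantage is continuous in $\lambda$, positive for low $\lambda$ and negative for high $\lambda$. A reversal therefore produces at least three subsidies at which the two actions are equally good.

**Remark 1.** Crediting rewards on arrival, rather than at the time of the pull, multiplies $\mu$ by $\mathbb E\beta^L$. This only rescales the subsidy.

### 2.1 A preliminary result

**Lemma 1.** Every arm is indexable if

(a) $\beta\le1/2$, or

(b) $\mathbb P(L\le2)=1$.

In case (a), one pull today outweighs all future pulls together. In case (b), everything now outstanding arrives before the next decision, so resting merely postpones the problem.

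## 3 Characterizing the delays that preserve indexability

Our main result is the converse of Lemma 1.

**Theorem 1.**

(a) Suppose that the lag is a constant $L$. Every arm is indexable if and only if $L\le2$ or $\beta\le1/2$. Otherwise, some arm has a reversal.

(b) Fix any lag law. If $\mathbb P(L\le2)=1$, then every arm is indexable at every $\beta$. Otherwise, for every $\beta$ sufficiently close to $1$, some arm has a reversal.

In both parts, the arms with reversals can be chosen to have finitely many parameter values and rewards in $\{0,1\}$.

Part (b) needs no assumption on the support, moments or hazard rate of the lag. In particular, it covers memoryless lags.

### 3.1 Building arms from test problems

We first construct reversals in a setting where rewards can be chosen freely.

**Definition 2.** A *test problem* consists of a lag law, a discount factor, an initial pipeline, an integer $r\ge1$, and two eventually constant real sequences $\rho_1,\rho_2$. Let $k_t$ be the number of responses that have arrived by date $t$, counting those from the initial pipeline, with $k_0=0$.

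There are two *scenarios*, $i=1,2$. The decision-maker observes arrivals and learns the scenario once $k_t\ge r$. She learns nothing else. Her payoff is
$$
J_\lambda=\mathbb E_1\sum_t\beta^t x_t\bigl(\rho_1(k_t)-\lambda\bigr)+\mathbb E_2\sum_t\beta^t x_t\,\rho_2(k_t),
$$
where $\mathbb E_i$ is expectation in scenario $i$. Advantages and reversals at date $0$ are defined as before.

**Proposition 1.** If a test problem has a reversal, then so does some arm with the same lag law, discount factor and pipeline. The arm can be chosen to have finitely many parameter values and rewards in $\{0,1\}$.

The obstacle is that a posterior mean is a martingale, whereas $\rho_i$ is arbitrary. We overcome it by letting each response carry a small chance of conclusive good or bad news. The absence of such news then moves the posterior mean as we wish.

This creates a new motive to pull, since good news is worth more when it comes sooner. But if every response carries the same amount of good news, that motive is proportional to the discounted number of pulls, whatever the order of arrival. A constant charge per pull cancels it. Secret sharing then makes the responses conditionally i.i.d.

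### 3.2 The role of the lag and the discount factor

A higher subsidy penalizes whichever plan involves more discounted pulls. Reversals therefore come from situations in which pulling today leads to less pulling overall.

Suppose that exploiting the arm requires a long run of observations, and that pulls are cheap only while the decision-maker awaits a particular response. Pulling today brings that response sooner and shortens the cheap window. The long run may then be worthwhile only if she rests today.

In our constant-lag construction, pulling today leads to one pull in total. Resting leads to an arbitrarily long run starting tomorrow, whose discounted size approaches $\beta/(1-\beta)$. This exceeds one exactly when $\beta>1/2$.

## 4 Implications for Bernoulli trials

The arms in Theorem 1 are built for the purpose. Reversals also occur for the most familiar arm.

**Proposition 2.** Let responses be Bernoulli with mean $\theta$, let the reward equal the response, and let the belief about $\theta$ be uniform on $[0,1]$.

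(a) With constant lag $53$, pipeline $\{1,2,3\}$, and $103$ undiscounted periods remaining, the advantage is negative at $\lambda=2/3$ and positive at $\lambda=4/5$.

(b) In the infinite-horizon model, for every $\beta$ sufficiently close to $1$, there are a constant lag and a pipeline of three pulls for which the same conclusion holds.

These states are reached from an empty pipeline by pulling three times and then, in part (b), possibly resting for a while.

## 5 Does an index exist in survival trials?

In Eick's model, the delay is the outcome itself. A pull treats a new patient. After each decision, every living patient, including one just treated, is observed to survive the period with probability $\theta$ or else to die, independently given $\theta$.

A pull earns the patient's lifetime, so $\mu(\theta)=\theta/(1-\theta)$. The subsidy $\lambda$ is the mean lifetime under a known treatment. A state is a belief about $\theta$ together with the number of living patients, and payoffs are as in Section 2.

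Theorem 1 does not apply here, since the delay is informative. The proof of Lemma 1(a) still gives indexability for $\beta\le1/2$. Some restriction on discounting is needed:

**Proposition 3.** For every $\beta\in[0.95,1)$, the survival model has a reversal in a state with one living patient and a belief supported on three points of $(0,1)$.

The mechanism is that treating a patient today makes it optimal to pause tomorrow. Later patients are then treated with more evidence in hand, and fewer are treated in expectation.

## 6 Concluding thoughts

Bayesian learning does not by itself guarantee an index when responses are delayed. Beyond a one-period delay, a guarantee for patient decision-makers must restrict the arm, and restricting it to Bernoulli responses with a beta prior is not enough.

Our characterizations concern the class of all arms. We have not determined the shortest lag at which the uniform-prior Bernoulli arm fails to be indexable. In the survival model, we have not settled the range $1/2<\beta<0.95$, or the case of beta priors.

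## Appendix A: Proof of Lemma 1

For part (a), a policy with $x_0=1$ has $\sum_t\beta^tx_t\ge1$, while a policy with $x_0=0$ has $\sum_t\beta^tx_t\le\beta/(1-\beta)\le1$. Raising $\lambda$ by $d>0$ thus lowers the first supremum in $\Delta$ by at least $d$, and the second by at most $d$. So $\Delta$ is non-increasing in $\lambda$.

For part (b), the pipeline is empty or contains one response, which arrives at date $1$. Let $\nu'$ be the current belief updated on that response alone, or the current belief if the pipeline is empty.

Let $Q(\nu,\lambda)$ be the supremum of the payoff over policies with $x_0=1$, starting from belief $\nu$ and an empty pipeline. It is strictly decreasing in $\lambda$. Resting with an empty pipeline changes nothing, so the unconstrained value of that state is $Q(\nu,\lambda)^+$.

Every decision after date $0$ may depend on the outstanding response. Conditioning on it gives
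$$
\Delta(\xi,\lambda)=\mathbb E\bigl[Q(\nu',\lambda)-\beta\,Q(\nu',\lambda)^+\bigr].
$$
Since $y\mapsto y-\beta y^+$ is strictly increasing, $\Delta$ is strictly decreasing in $\lambda$. ∎

## Appendix B: Proof of Proposition 1

Let the test problem have a reversal at $\lambda_1<\lambda_2$, and let $m$ be the size of its pipeline. The reversal consists of two strict inequalities among four suprema, indexed by $x_0\in\{0,1\}$ and $\lambda\in\{\lambda_1,\lambda_2\}$. We pass to an arm in three steps. Up to a common additive constant and a positive scale factor, each step changes these suprema by an arbitrarily small amount.

**Step 1: rewards that depend only on a hidden type.** Choose
$$
M>\max_{i,j}|\rho_i(j-1)-\rho_i(j)|,\qquad c=\frac{M\,\mathbb E\beta^L}{1-\beta}.
$$
Let $K\ge\max\{r,m\}$ be large enough that both sequences are constant from $K$ on. The set $\Omega$ of types consists of $(i,j,+)$, $(i,j,-)$ and $(i,\infty)$, for $i\in\{1,2\}$ and $1\le j\le K$. Give these the weights
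$$
w(i,j,+)=M,\qquad w(i,j,-)=\rho_i(j-1)-\rho_i(j)-M,\qquad w(i,\infty)=\rho_i(K)-c .
$$

For $1\le k\le K$, define a label $\sigma_k(\omega)$ as follows. If $\omega=(i,j,\pm)$ with $j\le k$, the label is $\omega$ itself, and we say that the type is *announced*. Otherwise the label is the first coordinate $i$ if $k\ge r$, and a blank if $k<r$.

Suppose that the $k$th arrival shows $\sigma_k(\omega)$, and that arrivals after the $K$th show nothing. Let $N(\omega)$ be the expected value of $\sum_t\beta^tx_t$ under type $\omega$. Consider the objective
$$
\sum_{\omega}w(\omega)N(\omega)-\lambda N(1,\infty). \tag{1}
$$

Actions after an announcement affect only the announced type. Since $w(i,j,+)>0>w(i,j,-)$, it is then optimal to pull forever or never, according to the sign. Restrict attention to such policies. Their behavior before an announcement is exactly a policy for the test problem, with the same $x_0$.

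Let $\tau_j$ be the date of the $j$th arrival, with $\beta^{\tau_j}=0$ if there is none. Before $\tau_j$, play under type $(i,j,\pm)$ coincides with play in scenario $i$. Hence
$$
N(i,j,-)=\mathbb E_i\sum_t\beta^tx_t\mathbf 1\{k_t<j\},\qquad
N(i,j,+)=N(i,j,-)+\frac{\mathbb E_i\beta^{\tau_j}}{1-\beta}.
$$
For every $k\ge0$, the weights telescope:
$$
w(i,\infty)+\sum_{k<j\le K}\bigl[w(i,j,+)+w(i,j,-)\bigr]=\rho_i(k)-c .
$$
Thus (1) equals
$$
J_\lambda+\sum_{i=1}^2\mathbb E_i\Bigl[\frac{M}{1-\beta}\sum_{j\le K}\beta^{\tau_j}-c\sum_t\beta^tx_t\Bigr]. \tag{2}
$$

Each pull's lag is independent of the decision to make it. Counting arrivals by the pulls that caused them therefore gives
$$
\mathbb E_i\sum_{j\ge1}\beta^{\tau_j}=B+\mathbb E\beta^L\cdot\mathbb E_i\sum_t\beta^tx_t ,
$$
where $B$ is the contribution of the initial pipeline and does not depend on the policy.

At most $m+t$ responses arrive by date $t$, so $\tau_j\ge j-m$. By the choice of $c$, expression (2) differs from $J_\lambda+2MB/(1-\beta)$ by at most $2M\beta^{K+1-m}/(1-\beta)^2$, uniformly over policies. Fix $K$ large enough that the reversal survives.

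**Step 2: a prior.** Let $\pi$ be a full-support probability on $\Omega$ with $\pi(1,\infty)\ge1-\varepsilon$, and put $g=w/\pi$. With $\omega$ drawn from $\pi$,
$$
\mathbb E\sum_t\beta^tx_t\bigl(g(\omega)-\lambda\bigr)=\sum_\omega w(\omega)N(\omega)-\lambda\sum_\omega\pi(\omega)N(\omega). \tag{3}
$$
This differs from (1) by at most $|\lambda|\varepsilon/(1-\beta)$ for every policy. Fix $\varepsilon$ small enough that the reversal survives.

**Step 3: conditionally i.i.d. responses.** We use Shamir's scheme. Identify the labels with distinct elements of a large finite field $\mathbb F_q$. Given $\omega$, draw independent polynomials $P_1,\dots,P_K$, where $P_k$ is uniform among those of degree at most $k-1$ with $P_k(0)=\sigma_k(\omega)$.

The arm's parameter is $\theta=(\omega,P_1,\dots,P_K)$. A response is
$$
\bigl(X,\,P_1(X),\dots,P_K(X),\,R\bigr).
$$
Given $\theta$, the point $X$ is uniform on $\mathbb F_q\setminus\{0\}$, and the reward $R$ is an independent Bernoulli variable with mean $1/2+\delta g(\omega)$, for a small $\delta>0$. At subsidy $1/2+\delta\lambda$, the arm's payoff is $\delta$ times the left side of (3). Only the information differs from Step 2.

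Choose $T$ so that dates from $T$ on contribute negligibly to (3) at $\lambda_1$ and $\lambda_2$. This choice is uniform in the policy, $q$ and $\delta$. At most $n=m+T$ responses are seen before date $T$.

Take $q>n$, and consider the idealized model in which the first $n$ points $X$ are drawn without replacement and the observed bits $R$ are independent fair coins. For each $\omega$, this changes the law of the first $n$ responses by at most
$$
\frac{n^2}{q-1}+n\delta\max|g|
$$
in total variation. This is negligible for large $q$ and small $\delta$.

In the idealized model, condition on $\omega$ and on the first $l\le n$ points, which are distinct and non-zero. The vectors of values of the different polynomials are independent.

- If $k>l$, the values of $P_k$ are uniform on $\mathbb F_q^{\,l}$.
- If $k\le l$, they determine $\sigma_k(\omega)$ by interpolation, and their law depends on $\omega$ only through $\sigma_k(\omega)$.

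So the first $l$ responses determine the first $\min\{l,K\}$ labels, and their law depends on $\omega$ only through those labels. A decision-maker who sees responses can recover the labels. Conversely, one who sees labels can simulate each response from its conditional law given the earlier ones.

Up to date $T$, the idealized model and the model of Step 2 therefore have the same attainable payoffs for each $x_0$. It follows that the arm has a reversal. ∎

## Appendix C: Proof of Theorem 1

The positive statements are Lemma 1. By Proposition 1, it remains to construct test problems with reversals. A *new* pull is one made at a date $t\ge0$.

### Part (a)

Let $L\ge3$ and $\beta>1/2$. Choose $n\ge L+2$ such that $S=\beta+\dots+\beta^{n-1}>1$. Set
$$
e=\frac{\beta^L}{2},\qquad \lambda^*=\frac{(1-\beta)e}{S+1},\qquad v=\frac{e-\lambda^*(S-1)/2}{1-\beta}>0,
$$
and define $G>0$ by
$$
\frac{\beta^{n-1+L}G}{1-\beta}=e+\sum_{j=L+1}^{n-1}\beta^j .
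$$

Take $r=1$ and the pipeline $\{L-2\}$, whose response arrives at date $2$. Thus only $x_0$ and $x_1$ are chosen before the scenario is known. For a constant $C>0$, let
$$
\rho_1(k)=\begin{cases}v&k=0\\0&k=1\\-1&2\le k<n\\G&k\ge n,\end{cases}
\qquad
\rho_2(k)=\begin{cases}-C&k\le1\\ C(1-\beta)/\beta^L&k\ge2.\end{cases}
$$
It suffices to consider non-random policies. In a given scenario, write $t_1<t_2<\cdots$ for the dates of new pulls. The $(j+1)$th arrival is at $t_j+L$.

*Scenario 2.* The first new pull costs $C\beta^{t_1}$, and pulling at every date from $t_1+L$ on earns exactly $C\beta^{t_1}$. So the best payoff is $0$ if $(x_0,x_1)\ne(1,1)$, and is at most $-\beta C$ otherwise. Choose $C$ so large that every policy with $x_0=x_1=1$ has $J_0<0$.

*Scenario 1.* At $\lambda=0$, write the payoff as $v(x_0+\beta x_1)+F$, where $F$ comes from dates $t\ge2$. If there are fewer than $n-1$ new pulls, then $F\le0$.

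Otherwise, put $d=t_{n-1}-(n-1)$, so that $t_j\le d+j$ for $j\le n-1$. For $L+1\le j\le n-1$, we have $t_j\ge t_1+L$, so the $j$th new pull is made with $2\le k_t<n$ and costs $1$. Therefore
$$
F\le\frac{\beta^{t_{n-1}+L}G}{1-\beta}-\sum_{j=L+1}^{n-1}\beta^{d+j}=\beta^d e .
$$
We draw two conclusions.

- If $(x_0,x_1)=(1,0)$, then $t_L\ge L=t_1+L$. The $L$th new pull is then costly too, so $F\le\beta^d(e-\beta^L)<0$.
- If $x_0=0$, then $d\ge0$, with equality only if $x_1=\dots=x_{n-1}=1$. Pulling at those dates, and at all dates from $n-1+L$ on, attains $F=e$.

At $\lambda=0$, the best payoff with $x_0=1$ is therefore $v$. With $x_0=0$, one can attain
$$
\beta v+e=v+\lambda^*(S-1)/2>v .
$$
So the advantage is negative.

At $\lambda=\lambda^*$, a policy with $x_0=1$ can attain $v-\lambda^*$. A policy with $x_0=0$ that pulls at dates $1,\dots,n-1$ in scenario 1 earns at most
$$
\beta v+e-\lambda^*S=v-\lambda^*(S+1)/2 .
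$$
Every other policy with $x_0=0$ earns at most
$$
\beta v+\beta e=v-\lambda^*(S+3)/2 .
$$
Since $S>1$, both bounds are below $v-\lambda^*$. So the advantage is positive.

### Part (b)

Given a pipeline of size $m$, let $O_t$ be the number of its responses that arrive by date $t$. Let $L_j$ be the lag of the $j$th new pull. If the only new pull is made at date $0$, or at date $1$, the arrival counts are respectively
$$
A_t=O_t+\mathbf 1\{L_1\le t\},\qquad B_t=O_t+\mathbf 1\{L_1\le t-1\}.
$$
For integers $1\le r\le s\le m$ and $\ell\ge1$, define
$$
\begin{aligned}
E_0&=\{A_t\in[r,s]\text{ for at least }\ell\text{ dates }t\ge1\},\\
E_1&=\{B_t\in[r,s]\text{ for at least }\ell\text{ dates }t\ge2\}.
\end{aligned}
$$

**Lemma 2.** If $\mathbb P(L\ge3)>0$, then the pipeline and $r,s,\ell$ can be chosen so that
$$
\mathbb P(E_1)>\mathbb P(E_0),\qquad \mathbb P(O_1\ge1)>0,\qquad \mathbb P(L\ge\ell)>0,
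$$
and either $\ell=1$ or $r=s$.

*Proof.* Let $h_j=\mathbb P(L=j+1\mid L>j)$ wherever this is defined. By hypothesis, $h_2$ is defined.

*Case 1: $\sup_{j\ge2}h_j=1$.* This includes all bounded lags. Fix $\ell\ge2$ with $f=\mathbb P(L=\ell+1)>0$. For a small $\delta>0$, choose $a\ge1$ with $h_{a+1}\ge1-\delta$. Use the pipeline $\{a\}$ if $h_a>0$, and $\{a,a+1\}$ if $h_a=0$. Either way, $\mathbb P(O_1\ge1)>0$.

Let $T$ be the date of the pipeline's last arrival. For the first pipeline, $\mathbb P(T=2)>0$ and $\mathbb P(T\ge3)\le\frac{\delta}{1-\delta}\mathbb P(T=2)$. For the second, $\mathbb P(T=2)\ge(1-\delta)^2$ and $\mathbb P(T\ge3)\le2\delta$. So $\mathbb P(T\ge3)<f\,\mathbb P(T=2)$ when $\delta$ is small.

Take $r=s=m$. On $\{T\le2\}$, the event $E_1$ is $\{L_1\ge\ell+1\}$. The event $E_0$ is $\{L_1\ge\ell+1\}$ on $\{T=1\}$, and $\{L_1\ge\ell+2\}$ on $\{T=2\}$. (If $T=2$ and $L_1=1$, then $A_t=m$ at no more than one date, whereas $\ell\ge2$.) Hence
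$$
\mathbb P(E_1)-\mathbb P(E_0)\ge f\,\mathbb P(T=2)-\mathbb P(T\ge3)>0 .
$$

*Case 2: $\sup_{j\ge2}h_j<1$.* Then $L$ is unbounded, and there is a $\delta>0$ with $h_j\le1-\delta$ for all $j\ge0$. Since $L$ is finite, $\sum_jh_j=\infty$.

Fix $t\ge2$ with $f=\mathbb P(L=t)>0$. Use the pipeline $\{1,\dots,m\}$, and put $H=h_1+\dots+h_m$, which tends to infinity with $m$. Each of $O_{t-1}$ and $O_t$ is a sum of independent indicators, and
$$
\mathbb EO_t\le t(H+t),\qquad
\mathbb EO_t-\mathbb EO_{t-1}=\sum_{a=1}^m\mathbb P(L=a+t\mid L>a)\ge\delta^{t-1}(H-t).
$$

Let $r=\lceil(\mathbb EO_{t-1}+\mathbb EO_t)/2\rceil$ and $\Gamma=\{O_{t-1}+1<r\le O_t\}$. By Bernstein's inequality, $\mathbb P(\Gamma^c)\le e^{-cH}$ for large $m$, where $c>0$ does not depend on $m$.

Let $s$ be a mode of $O_t$. By Markov's inequality, $\mathbb P(O_t=s)\ge1/(4\mathbb EO_t+2)$, which is at least of order $1/H$. So for large $m$,
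$$
f\,\mathbb P(O_t=s)>2\,\mathbb P(\Gamma^c).
$$
In particular $1\le r\le s\le m$. Also $\mathbb P(O_1\ge1)>0$, since $H>0$.

Take $\ell=1$. On $\Gamma$, the non-decreasing process $A$ first reaches level $r$ or above at date $t$. So on $\Gamma$, the event $E_0$ equals $\{A_t\le s\}$, and $E_1$ contains $\{B_t\le s\}$. Since $\mathbb P(B_t\le s)-\mathbb P(A_t\le s)=f\,\mathbb P(O_t=s)$, we obtain
$$
\mathbb P(E_1)-\mathbb P(E_0)\ge f\,\mathbb P(O_t=s)-2\,\mathbb P(\Gamma^c)>0 .
$$
This proves the lemma. □

Make the choices in Lemma 2, and put $n=m+1+\ell$. Let
$$
D=\{L_j>\ell+1-j\ \text{ for }2\le j\le\ell\},
$$
which is the sure event if $\ell=1$. It has positive probability and is independent of $E_0$ and $E_1$. Fix
$$
0<\varepsilon<\tfrac12\,\mathbb P(D)\bigl[\mathbb P(E_1)-\mathbb P(E_0)\bigr],
$$
so that $\varepsilon<1/2$. Consider the test problem with
$$
\rho_1(k)=\begin{cases}0&k\le s\\-1&s<k<n\\(1-\beta)/2&k\ge n,\end{cases}
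\qquad
\rho_2(k)=\begin{cases}-1+\varepsilon&k=0\\-1&1\le k\le m\\2(1-\beta)&k>m.\end{cases}
$$

Run both scenarios with the same lags and private randomization, so that they coincide while $k_t<r$. Let $U_1$ and $U_2$ be their realized payoffs at $\lambda=0$.

In each scenario, every costly pull precedes the first date $\tau$ at which a positive reward is available. Total positive rewards are at most $\beta^\tau/2$ in scenario 1, and at most $2\beta^\tau$ in scenario 2. This gives two pathwise bounds.

1. $U_1\le1/2$. Moreover, $U_1\le0$ unless at least $\ell+1$ new pulls are made with $k_t\le s$.
2. $U_2\le1+\varepsilon$. Moreover, $U_2\le1$ if no pull is made with $k_t=0$, and $U_2\le2\varepsilon$ if two new pulls are made with $k_t\le m$.

*Pulling first, at $\lambda=0$.* If a second new pull is made while $k_t<r$, then
$$
U_1+U_2\le\tfrac12+2\varepsilon\le1+\varepsilon .
$$

Suppose instead that no such pull is made and that $U_1>0$. In scenario 1, the new pulls numbered $2,\dots,\ell+1$ then occur at dates $t_2<\dots<t_{\ell+1}$ with $k_t\in[r,s]$. For each of them,
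$$
r\le k_{t_2}=A_{t_2}\le A_{t_j}\le k_{t_j}\le s,
$$
so $E_0$ occurs. If $\ell\ge2$, then $r=s$, so none of the pulls $2,\dots,\ell$ has returned by date $t_{\ell+1}$. Thus $D$ occurs too. Every policy with $x_0=1$ therefore has
$$
J_0\le1+\varepsilon+\tfrac12\,\mathbb P(D)\,\mathbb P(E_0). \tag{4}
$$

*Resting first, at $\lambda=0$.* Consider the following policy, which does not depend on $\beta$ and rests unless told to pull.

- Pull at date $1$, unless $k_1>s$ and the scenario (which is then known) is 1.
- In scenario 2, pull whenever $k_t>m$.
- In scenario 1, pull at each date $t\ge2$ with $k_t\in[r,s]$, until $\ell$ such pulls have been made. Also pull whenever $k_t\ge n$.

In scenario 1, this policy incurs no cost. On $E_1\cap D$, it makes the $\ell$ further pulls at consecutive dates, so it eventually obtains $n$ responses. By bounded convergence,
$$
\liminf_{\beta\to1}J_0\ge1+\tfrac12\,\mathbb P(D)\,\mathbb P(E_1).
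$$
By (4) and the choice of $\varepsilon$, the advantage at $\lambda=0$ is negative for $\beta$ close to $1$.

*The subsidy $\lambda=(1-\beta)/2$.* Scenario 1 now contributes at most zero. By bound 2, every policy with $x_0=0$ has
$$
J_\lambda\le1+\varepsilon\,\mathbb P(O_1=0)<1+\varepsilon .
$$
Consider the policy that pulls at date $0$, and afterwards only in scenario 2 when $k_t>m$. Its payoff tends to $1+\varepsilon$ as $\beta\to1$. So the advantage is positive for $\beta$ close to $1$, and the test problem has a reversal. ∎

## Appendix D: Proof of Proposition 2

Fix $\lambda\in\{2/3,4/5\}$. After $n$ responses, the posterior mean $\mu_n$ is uniform on $\{1,\dots,n+1\}/(n+2)$. Define
$$
v_n=\mathbb E(\mu_n-\lambda)^+=\frac1{n+1}\sum_{j=1}^{n+1}\Bigl(\frac j{n+2}-\lambda\Bigr)^+ .
$$
We have $v_0=0$. By Jensen's inequality, $v_n$ is non-decreasing and at most $\mathbb E(\theta-\lambda)^+=(1-\lambda)^2/2$.

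At $\lambda=2/3$,
$$
v_3=v_4=\tfrac1{30},\qquad v_5=\tfrac5{126},\qquad v_6=\tfrac1{24},\qquad v_{10}=\tfrac1{22},\qquad \sup_nv_n\le\tfrac1{18}.
$$
So $50(v_{3+n}-v_3)-n/6$ equals $-1/6$, $-1/63$ and $-1/12$ for $n=1,2,3$. It is at most $-2/33$ for $4\le n\le7$, and at most $-2/9$ for $n\ge8$. Thus
$$
50(v_{3+n}-v_3)-n(\lambda-\tfrac12)\le-\tfrac1{63}\quad\text{for all }n\ge1,\text{ when }\lambda=\tfrac23. \tag{5}
$$
At $\lambda=4/5$, we have $v_3=0$ and $v_4=1/150$, so
$$
50(v_4-v_3)-(\lambda-\tfrac12)=\tfrac1{30}\quad\text{when }\lambda=\tfrac45. \tag{6}
$$

Consider a constant lag $L$ and a pipeline of three pulls. Let $O_t$ count its arrivals by date $t$, and let $T$ be the date of the first. Nothing is observed before $T$, so a non-random policy makes its pulls before $T$ at fixed dates $t_1<\dots<t_n$. Call these the *early* pulls. Each costs $\lambda-1/2$ in expectation.

For $T\le t<T+L$, the only responses available come from the pipeline and the early pulls, and the former arrive first. The expected payoff at such a date is therefore at most
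$$
v_{O_t}+\sum_{i=1}^n(v_{3+i}-v_{2+i})\mathbf 1\{t\ge t_i+L\}. \tag{7}
$$
Conversely, (7) is attained at every date $t\ge T$ by acting myopically on these responses and ignoring all others.

**Part (a).** Here $T=50$ and $T+L=103$, so (7) covers all dates from $T$ to the last date, $102$. The best payoff with given early pulls is a constant plus
$$
\sum_{i=1}^n\bigl[(50-t_i)(v_{3+i}-v_{2+i})-(\lambda-\tfrac12)\bigr].
$$
At $\lambda=2/3$, this sum is negative for every $n\ge1$, by (5). So resting is strictly optimal.

At $\lambda=4/5$, the maximum over the finitely many schedules is positive, by (6), so every maximizer has $n\ge1$. If $t_1>0$, moving all early pulls one date earlier adds $v_{3+n}-v_3>0$. Hence every maximizer has $t_1=0$, and pulling is strictly optimal.

**Part (b).** Let $L$ be the least integer for which $G=\beta^L/(1-\beta)\le50$. As $\beta\to1$, we have $G\to50$, $\beta^L\to0$ and $L\to\infty$.

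Let $J=\lfloor L/2\rfloor$. For $0\le j\le J$, let $\xi_j$ be the state with the uniform belief and pipeline $\{j+1,j+2,j+3\}$. In this state $T=L-j-3\ge L/2-3$, and resting leads from $\xi_j$ to $\xi_{j+1}$ for $j<J$. Put $W_j=\sum_t\beta^tv_{O_t}$, computed from $\xi_j$, so that $W_0=\beta^jW_j$.

By (7), the best payoff from $\xi_j$ with given early pulls is
$$
W_j+\sum_{i=1}^n\beta^{t_i}\bigl[G(v_{3+i}-v_{2+i})-(\lambda-\tfrac12)\bigr]+R, \tag{8}
$$
where
$$
0\le R\le\frac{\beta^{T+L}}{1-\beta}\le50\,\beta^{L/2-3}.
$$
The last bound tends to zero, so take $\beta$ large enough that it is below $1/63$.

At $\lambda=2/3$, every partial sum of the brackets in (8) is at most $-1/63$, by (5). If $t_1=0$, summation by parts shows that their weighted sum is also at most $-1/63$. Making no early pulls attains at least $W_j$. Hence $\Delta(\xi_j,2/3)<0$ for every $j\le J$.

At $\lambda=4/5$, one pull at date $0$ shows that the value of $\xi_0$ is at least $W_0+G/150-3/10$. This exceeds $W_0+1/60$ for $\beta$ close to $1$.

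Suppose that $\Delta(\xi_j,4/5)\le0$ for every $j<J$. Then the value of $\xi_0$ is $\beta^J$ times that of $\xi_J$. By (8), it is at most
$$
\beta^J(W_J+51)=W_0+51\beta^J .
$$
Since $\beta^J\to0$, this is a contradiction for $\beta$ close to $1$. So $\Delta(\xi_j,4/5)>0$ for some $j<J$. ∎

## Appendix E: Proof of Proposition 3

Let $b=9/10$, so that $\mu(b)=9$. Start with one living patient. For a given policy, let $N(\theta)$ be the expected value of $\sum_t\beta^tx_t$ under $\theta$.

**A limiting problem.** Fix $\gamma,\eta>0$. For small $\varepsilon>0$, give the points $\varepsilon$, $b$ and $1-\varepsilon$ probabilities proportional to $\gamma\varepsilon/9$, $1$ and $\varepsilon^2$. Let $\lambda=9+\varepsilon\eta$. Up to a positive factor, the payoff is
$$
\varepsilon\bigl(\mu(1-\varepsilon)-\lambda\bigr)N(1-\varepsilon)-\eta N(b)+\frac\gamma9\bigl(\mu(\varepsilon)-\lambda\bigr)N(\varepsilon).
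$$

Only a bounded number of survival outcomes are observed before any fixed date. So $N$ is continuous on $[0,1]$, uniformly over policies. As $\varepsilon\to0$, the displayed payoff therefore converges, uniformly over policies, to
$$
N(1)-\eta N(b)-\gamma N(0). \tag{9}
$$
The belief does not depend on $\eta$. It suffices to find $\gamma>0$ and $0<\eta_1<\eta_2$ such that the advantage in (9) is negative at $\eta_1$ and positive at $\eta_2$.

No one dies under $\theta=1$, so in (9) it is optimal never to pull after a death. Under $\theta=0$, the living patient dies at once, so $N(0)=x_0$. The last term of (9) thus simply subtracts $\gamma$ from the advantage, and we set it aside.

What remains is a deterministic problem along the history with no deaths. Its state is $(z,n)$, where $n$ is the number of living patients and $z=\eta b^u$ after $u$ observed survivals. The initial state is $(\eta,1)$.

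- Pulling earns $1-z$ and leads to $(zb^{n+1},n+1)$.
- Resting earns $0$ and leads to $(zb^n,n)$.

Pulling forever is worth $1/(1-\beta)-zS_n$, where
$$
S_n=\sum_{t\ge0}\beta^tb^{\,tn+t(t+1)/2}=1+\beta b^{n+1}S_{n+1}.
$$
Its value minus that of resting once and then pulling forever is
$$
1-zT_n,\qquad\text{where }T_n=(1-\beta b^n)S_n\le1. \tag{10}
$$

**Three inequalities.** We claim that, for $\beta\in[0.95,1)$,
$$
T_1<\beta b^2T_2,\qquad b^3T_3\le T_2,\qquad b^7\le T_2 . \tag{11}
$$
The first six terms of $S_2$ at $\beta=0.95$ give $S_2>2.54$. Also $S_3\le1+b^4/(1-b^5)<2.61$. The recursion for $S_n$ yields
$$
\begin{aligned}
\beta b^2T_2-T_1&=\beta^2b^3(1-b)S_2-(1-\beta b)\\
&>0.9025\cdot0.0729\cdot2.54-0.145>0,\\[4pt]
T_2-b^3T_3&=1-\beta b^2-b^3S_3\bigl[(1-\beta)(1-\beta b^2)+\beta b^2(1-b)\bigr]\\
&>0.19-0.729\cdot2.61\cdot0.093>0 .
\end{aligned}
$$
Finally, $T_2>0.19\cdot2.54>0.48>b^7$. This proves (11).

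**The reversal.** Define
$$
z_1=\frac1{b^2T_2},\qquad z_2=\frac1{T_2},\qquad z_3=\frac{b^3}{T_2},\qquad z_n=1\ \text{ for }n\ge4,
$$
and let $Z=\{(z,n):0<z\le z_n\}$. By (11), the set $Z$ is closed under both actions, and $zT_n\le1$ throughout it. By (10), the value of pulling forever satisfies the Bellman equation on $Z$. That value is bounded, so pulling forever is optimal on $Z$.

At $\eta_1=z_1$, the advantage is therefore $d_1=1-z_1T_1$. The first inequality in (11) says that $z_1T_1<\beta$, so $d_1>0$.

At $\eta_2=z_1/b$, resting leads to $(z_1,1)\in Z$, from which pulling forever is optimal. Pulling leads to $(z_2/b,2)$. By (10), resting once in that state and then pulling forever beats pulling forever by $1/b-1$. So the advantage at $\eta_2$ is at least
$$
d_2=1-\frac{z_1T_1}{b}+\beta\Bigl(\frac1b-1\Bigr)=d_1+\Bigl(\frac1b-1\Bigr)(\beta-z_1T_1)>d_1 .
$$
For any $\gamma\in(d_1,d_2)$, the advantage in (9) is negative at $\eta_1$ and positive at $\eta_2$. ∎

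## References

Caro, F., and Yoo, O. S. (2010). Indexability of bandit problems with response delays. *Probability in the Engineering and Informational Sciences*, 24, 349–374.

Eick, S. G. (1988a). The two-armed bandit with delayed responses. *Annals of Statistics*, 16, 254–264.

Eick, S. G. (1988b). Gittins procedures for bandits with delayed responses. *Journal of the Royal Statistical Society, Series B*, 50, 125–132.

Frazier, P. I., and Powell, W. B. (2010). Paradoxes in learning and the marginal value of information. *Decision Analysis*, 7, 378–403.

Gittins, J. C., and Jones, D. M. (1974). A dynamic allocation index for the sequential design of experiments. In *Progress in Statistics* (pp. 241–266). North-Holland.

Guha, S., Munagala, K., and Pál, M. (2010). Multiarmed bandit problems with delayed feedback. arXiv:1011.1161.

Hardwick, J., Oehmke, R., and Stout, Q. F. (2006). New adaptive designs for delayed response models. *Journal of Statistical Planning and Inference*, 136, 1940–1955.

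Niño-Mora, J. (2001). Restless bandits, partial conservation laws and indexability. *Advances in Applied Probability*, 33, 76–98.

Niño-Mora, J. (2023). Markovian restless bandits and index policies: A review. *Mathematics*, 11, 1639.

Radner, R., and Stiglitz, J. E. (1984). A nonconcavity in the value of information. In *Bayesian Models in Economic Theory* (pp. 33–52). Elsevier.

Raiffa, H., and Schlaifer, R. (1961). *Applied Statistical Decision Theory*. Harvard University.

Shamir, A. (1979). How to share a secret. *Communications of the ACM*, 22, 612–613.

Whittle, P. (1988). Restless bandits: Activity allocation in a changing world. *Journal of Applied Probability*, 25A, 287–298.
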